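# Young walls of arbitrary level for the exceptional quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize every integrable highest weight crystal of positive level in types $E_6^{(1)},E_7^{(1)},E_8^{(1)},F_4^{(1)},E_6^{(2)}$ by reduced proper Young walls. The construction is the same in all five types. To obtain it, we determine the $0$-arrows of the adjoint Kirillov–Reshetikhin crystals at every level, prove that these crystals are perfect, and compute their ground states and energy functions.

## 1. Known results and what is new

Hong and Kang [HK] realized the level-one highest weight crystals of $U_q(C_2^{(1)})$ by reduced proper Young walls. The best extensions known to me are the following.

* **Nonexceptional types.** Young walls exist at level one [Ka1, HKL] and at all levels [KL, Le, Ka2, FHKK].
* **Exceptional types, level one.** Young walls were constructed for $G_2^{(1)},D_4^{(3)}$ in [FHKS], for $E_{6,7,8}^{(1)}$ in [La], and for $F_4^{(1)},E_6^{(2)}$ in [HJKL]. The level-one adjoint perfect crystal is due to [BFKL].
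* **Exceptional types, higher level.** Perfect crystals of all levels are known for $G_2^{(1)},D_4^{(3)}$ [Ya, KMOY, MMO], and Han recently computed their energy [Ha]. They are also known for the minuscule nodes of $E_6^{(1)},E_7^{(1)}$ [Hi]; see [JaS] for a uniform model. Jones and Schilling [JS] described the adjoint crystals of $E_6^{(1)}$ using a diagram automorphism, and conjectured a description for $E_7^{(1)}$.

**This paper gives Young walls at all levels for $E_6^{(1)},E_7^{(1)},E_8^{(1)},F_4^{(1)},E_6^{(2)}$.** To my knowledge, only level one was available in these types. In the last three, even the existence of perfect crystals of all levels had not been proved. Theorem B below settles the adjoint-node case of the perfectness conjecture [HKOTT, Conjecture 2.1] in all five types. The last step of the proof also applies to $G_2^{(1)}$ and $D_4^{(3)}$, so Young walls become available in every affine type at every positive level.

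As in [La, HJKL], the condition on adjacent columns is expressed through the energy function. Our columns are specified by combinatorial data rather than by three-dimensional pictures.

## 2. The construction and the theorems

### Notation

Let $\mathfrak g$ be of one of the five types, with node set $I$. The affine node $0$ is joined to a single node, which we call $1$. This node has exactly one other neighbour, which we call $2$. Both edges are simple. Put
$$I_0=I\setminus\{0\},\qquad J=I\setminus\{0,1\},\qquad K=I\setminus\{0,1,2\}.$$
Let $\mathfrak g_0$ and $W_0$ be the Lie algebra and Weyl group of $I_0$. We identify level-zero classical weights with weights of $\mathfrak g_0$. The root $\theta=\delta-\alpha_0$ is the fundamental weight of $\mathfrak g_0$ at node $1$. Normalize $(\theta,\theta)=2$, so that $\langle h_0,\mu\rangle=-(\mu,\theta)$ at level zero.

We write $e_i,f_i$ for the Kashiwara operators. On $x\otimes y$, the operator $f_i$ acts on $x$ exactly when $\varphi_i(x)>\varepsilon_i(y)$. Put $\varepsilon=\sum\varepsilon_i\Lambda_i$, $\varphi=\sum\varphi_i\Lambda_i$ and $t_+=\max(t,0)$. A crystal is *regular* if its restriction to every proper subset of $I$ is a disjoint union of highest weight crystals.

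Let $R=W_0\theta$. Put $\zeta=\theta-\alpha_1-\alpha_2$, and let $\eta$ be the highest element of $R$ supported on $J$.

### Rows

Order $R$ by the relations $\beta\prec s_\gamma\beta$, for positive roots $\gamma$ of $\mathfrak g_0$ with $\langle\gamma^\vee,\beta\rangle<0$. This is the reverse Bruhat order on $W_0/W_J$. The *label* of a cover is $|\langle\gamma^\vee,\beta\rangle|\in\{1,2\}$.

A *row of length $k\in\mathbb Z_{\ge0}$* is a word $\beta_1^{t_1}\cdots\beta_r^{t_r}$ such that

* $\beta_1\prec\dots\prec\beta_r$, $\ t_i\in\frac12\mathbb Z_{>0}$, and $\sum t_i=k$;
* if $t_1+\dots+t_i\notin\mathbb Z$, then $\beta_i$ and $\beta_{i+1}$ are joined by a chain of covers of label $2$.

View a row as the path $x(t)$ that has velocity $\beta_i$ for time $t_i$. The rows of length $k$ are then the Lakshmibai–Seshadri paths of shape $k\theta$, and they form the $\mathfrak g_0$-crystal $B(k\theta)$ [Li, K1]. For $i\ne0$ we have $\varepsilon_i(x)=-\min_t\langle h_i,x(t)\rangle$. The operator $f_i$ reflects the part of the path between the last minimum of this function and the first later time at which it has risen by $1$.

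Fix $\ell\ge1$, and let $B_\ell$ be the set of rows of length at most $\ell$. The irreducible Kirillov–Reshetikhin module $W^{1,\ell}$ restricts to $\bigoplus_{k=0}^\ell V(k\theta)$ [Ch, He], and it has a crystal pseudobase ([KMN2, §3.4]; see also [BS]). Thus $B_\ell$ carries a regular affine crystal structure extending its $I_0$-structure. Our first task is to find its $0$-arrows.

Let $S\subset B_\ell$ be the set of $J$-highest rows.

**Lemma 1.** *The elements of $S$ correspond bijectively to the nonnegative integer solutions of $a+b+z+w+u+v+2c+d=\ell$. With $g=\min(z,d)$ and $r=(z-g)/2$, the corresponding row is*
$$(-\theta)^b\,(-\alpha_1)^{u+c+g+r}\,\alpha_1^{\,r}\,\eta^{d-g}\,(\eta+\alpha_1)^g\,\zeta^c\,(\theta-\alpha_1)^v\,\theta^a. \tag{1}$$
*Its length is $k=\ell-w$.*

The notation $b\to w$ means "decrease $b$ by one and increase $w$ by one". Define five linear forms and five moves:

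| $j$ | $L_j$ | $M_j$ |
|---|---|---|
| 1 | $w+2(b-a)+u-v$ | $b\to w$ |
| 2 | $w+b-a+u-v$ | $z\to a$ |
| 3 | $w+b-a+u-z$ | $u\to v$ |
| 4 | $w+b-a$ | $b\to z$ |
| 5 | $w$ | $w\to a$ |

Let $\Phi(x)=\max_jL_j(x)$, and let $j(x)$ be the **largest** index attaining the maximum.

**Theorem A.** *The $I_0$-crystal $B_\ell$ has exactly one regular affine extension. For $x\in S$, it satisfies $\varphi_0(x)=\Phi(x)$, and $f_0x=M_{j(x)}x$ when $\Phi(x)>0$.*

This determines $f_0$ on all rows, because $f_0$ commutes with $e_i,f_i$ for $i\in J$.

Let $\Lambda$ be dominant integral of level $\ell$, and let $\lambda$ be its restriction to $\mathfrak g_0$. Write $\operatorname{dom}(\mu)$ for the dominant element of $W_0\mu$, and define the path
$$x_\Lambda(t)=\operatorname{dom}(\lambda-t\theta)-\lambda,\qquad 0\le t\le(\lambda,\theta).$$

**Theorem B.** *The crystal $B_\ell$ is perfect of level $\ell$. The path $x_\Lambda$ is a row of weight zero, and $\varepsilon(x_\Lambda)=\varphi(x_\Lambda)=\Lambda$ as classical weights.*

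A perfect crystal has an *energy function* $H$ on its tensor square [KMN1, §4]. It is constant on $I_0$-components. Under $f_0$ it decreases by $1$ if $f_0$ acts on the left factor, and increases by $1$ otherwise. We normalize $H(\emptyset\otimes\emptyset)=0$, where $\emptyset=\theta^0$ is the empty row.

The highest element of any $I_0$-component of $B_\ell\otimes B_\ell$ has the form $\theta^p\otimes x$ with $x\in S$. So the next theorem determines $H$. Put
$$\tau=2(a-b)+v-u,\qquad \kappa=a-b+v-\min(u,v,z).$$

**Theorem C.** *For $0\le p\le\ell$ and $x\in S$ of length $k$,*
$$H(\theta^p\otimes x)=\max\{\,k-p,\ \ \kappa,\ \ p-k+\max(0,\kappa,\tau)\,\}.$$
*In particular $H\ge0$.*

The formulas in Theorems A and C have the same shape as those for $D_4^{(3)}$ in [KMOY] and [Ha].

### Young walls

A *column* is a pair $(x,m)\in B_\ell\times\mathbb Z$, with *profile* $x$ and *height* $m$. Its number $n_i$ of $i$-blocks above the ground is defined by
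$$m\delta-\operatorname{wt}x=\sum_{i\in I}n_i\alpha_i .$$
The operator $f_i(x,m)=(f_ix,m+\delta_{i0})$ adds one $i$-block, and its partial inverse $e_i$ removes one.

At level one in types $E_8^{(1)},F_4^{(1)},E_6^{(2)}$, these pairs encode the Young columns of [La, HJKL]. In general, cutting the profile at integer times and padding with empty rows displays a column as $\ell$ level-one layers, up to transfers of $\delta$ between layers. Adding a $0$-block may redistribute blocks among the layers of that column.

A *wall on $\Lambda$* is a sequence of columns $Y=(\dots,(x_1,m_1),(x_0,m_0))$ in which all but finitely many equal the ground column $(x_\Lambda,0)$.

* $Y$ is *proper* if $m_s-m_{s+1}\ge H(x_{s+1}\otimes x_s)$ for all $s\ge 0$. In particular, its heights weakly decrease to the left.
* A proper wall is *reduced* if it has no *removable $\delta$*, that is, if no single $m_s$ can be lowered by $1$ so that the wall stays proper.

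To apply $e_i$ or $f_i$, choose $N$ such that all columns of index at least $N$ are ground columns. Under columns $N,\dots,0$ write $-^{\varepsilon_i(x_s)}+^{\varphi_i(x_s)}$, omitting the minus signs of column $N$. Cancel adjacent pairs $+-$ repeatedly. Then $f_i$ adds a block at the leftmost remaining $+$, and $e_i$ removes one at the rightmost remaining $-$. The result is $0$ if there is no such sign. By Theorem B, this rule is independent of $N$. Finally, put
$$\operatorname{wt}Y=\Lambda-\sum_i(\text{number of $i$-blocks in }Y)\,\alpha_i .$$

**Main Theorem.** *Let $\mathfrak g$ be of type $E_6^{(1)},E_7^{(1)},E_8^{(1)},F_4^{(1)}$ or $E_6^{(2)}$, and let $\Lambda$ be any dominant integral weight of level $\ell\ge1$.*

1. *The reduced proper walls on $\Lambda$ form a $U_q(\mathfrak g)$-crystal isomorphic to $B(\Lambda)$.*
2. *The proper walls form a crystal isomorphic to $\bigsqcup_\nu B(\Lambda-|\nu|\delta)$, where $\nu$ runs over all partitions.*
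3. *Every column of a proper wall has a nonnegative number of blocks of each colour.*

## 3. The $J$-highest rows

We use the following root data. In this table only, nodes carry their standard labels: Bourbaki's in the first three lines and Kac's in the last two.

| type | our nodes $1,2$ | $J$ | $\theta$ | $\eta$ | $i\in J$ with $\langle h_i,\eta\rangle\ne0$ |
|---|---|---|---|---|---|
| $E_6^{(1)}$ | 2, 4 | $A_5$ | 122321 | 101111 | 1, 6 |
| $E_7^{(1)}$ | 1, 3 | $D_6$ | 2234321 | 0112221 | 6 |
| $E_8^{(1)}$ | 8, 7 | $E_7$ | 23465432 | 22343210 | 1 |
| $F_4^{(1)}$ | 1, 2 | $C_3$ | 2342 | 0122 | 4 |
| $E_6^{(2)}$ | 1, 2 | $B_3$ | 2321 | 0111 | 4 |

We need two facts.

**(R1)** If $i\in J$ and $\langle h_i,\eta\rangle\ne0$, then $i\in K$, the node $i$ is not adjacent to $2$, and $\alpha_i$ has the same coefficient in $\eta$ and $\theta$. This is read from the table.

**(R2)** Let $X\subset I_0$. Suppose $\beta,\beta'\in R$ are $X$-dominant and not supported on $X$, and that $\beta-\beta'$ is supported on $X$. Then $\beta=\beta'$.

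To see (R2), note that the projections of $\beta,\beta'$ to the span of $X$ are dominant, while their orthogonal components are equal and nonzero. Hence $(\beta,\beta')>0$. If $\beta\ne\beta'$, the reflection in the root $\beta-\beta'$ lies in $W_X$ and exchanges them, which is impossible.

Let $D$ be the following set of $K$-dominant elements of $R$.

| $\beta$ | $-\theta$ | $-\alpha_1$ | $\alpha_1$ | $\eta$ | $\eta+\alpha_1$ | $\zeta$ | $\theta-\alpha_1$ | $\theta$ |
|---|---|---|---|---|---|---|---|---|
| coefficients of $\alpha_1,\alpha_2$ | $-2,-3$ | $-1,0$ | $1,0$ | $0,1$ | $1,1$ | $1,2$ | $1,3$ | $2,3$ |
| $\langle h_1,\beta\rangle$ | $-1$ | $-2$ | $2$ | $-1$ | $1$ | $0$ | $-1$ | $1$ |
| $\langle h_2,\beta\rangle$ | $0$ | $1$ | $-1$ | $0$ | $-1$ | $-1$ | $1$ | $0$ |

Let $\beta\in R$ be positive with coefficient pair $(m_1,m_2)\ne(0,0)$. Then $m_1=(\beta,\theta)$. If $m_1=2$ then $\beta=\theta$; if $m_1=1$ then $m_2\le3$; and if $m_1=0$ then $m_2=-(\beta,\alpha_1)=1$. By (R2), $D$ therefore contains every positive $K$-dominant element of $R$ not supported on $K$.

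**Proof of Lemma 1.** A row is $J$-highest exactly when $\langle h_i,x(t)\rangle\ge0$ for all $t$ and all $i\in J$. In such a row, a direction negative on $h_i$ must be preceded by one positive on $h_i$.

*All directions lie in $D$.* Suppose $\beta$ is the first that does not.

If $\langle h_i,\beta\rangle<0$ for some $i\in K$, then an earlier direction $\gamma\in\{\eta,\eta+\alpha_1,\zeta\}$ is positive on $h_i$. By (R1) and the definition of $\zeta$, it has the same $\alpha_i$-coefficient as $\theta$. This contradicts $\gamma\prec\beta\prec s_i\beta\preceq\theta$. So $\beta$ is $K$-dominant, and hence it is negative or supported on $K$.

Next, $-\alpha_1\not\prec\beta$. Otherwise the first step of a chain would reflect $-\alpha_1$ to a positive root $\beta'\preceq\beta$. Then $\beta'$ would be supported on $K$, hence orthogonal to $\alpha_1$. But $R$ has elements supported on $K$ only in the simply-laced types, where no reflection sends a root to an orthogonal root.

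Thus neither $-\alpha_1$ nor $\theta-\alpha_1$ precedes $\beta$, so $\beta$ is $J$-dominant. A dominant root of the irreducible system $J$ is positive with full support, so $\beta$ is not supported on $J$. Its $\alpha_1$-coefficient is therefore $-1$ or $-2$. Now (R2) gives $\beta\in\{-\alpha_1,-\theta\}$, a contradiction.

*The order on $D$.* We have
$$-\theta\prec-\alpha_1\prec\{\alpha_1,\eta\}\prec\eta+\alpha_1\prec\zeta\prec\theta-\alpha_1\prec\theta .$$
Indeed, apart from the pair $\pm\alpha_1$, consecutive terms have inner product $1$ and positive difference. The roots $\alpha_1$ and $\eta$ are incomparable.

*Corners at non-integer times.* If $\beta\prec\beta'$ meet at such a time, then $\beta^{1/2}\beta'^{1/2}$ is a row and $\beta'-\beta$ has even coefficients. There is only one cover below $\theta$, one below $\theta-\alpha_1$, and one above $-\theta$. Each has label $1$. This leaves the pairs $(-\alpha_1,\alpha_1)$ and $(\pm\alpha_1,\zeta)$. The last two are impossible, because
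$$(-\alpha_1)^{1/2}\zeta^{1/2}\ \xrightarrow{\,e_1\,}\ \alpha_1^{1/2}\zeta^{1/2}\ \xrightarrow{\,e_2\,}\ (\alpha_1+\alpha_2)^{1/2}(\theta-\alpha_1)^{1/2},$$
and the last word is not a row. The pair $(-\alpha_1,\alpha_1)$ is a cover of label $2$, so it is allowed.

Only the condition $\langle h_2,x(t)\rangle\ge0$ remains. It says that the exponent of $-\alpha_1$ exceeds the total exponent of $\alpha_1,\eta+\alpha_1,\zeta$ by an integer $u\ge0$. Since $\alpha_1$ and $\eta$ cannot both occur, we obtain exactly the rows (1). ∎

Let $\iota:S\to S$ exchange $a\leftrightarrow b$ and $u\leftrightarrow v$. Let $x^*$ be the row obtained from $x$ by reversing it and negating its directions. The involution $*$ negates weights and exchanges $e_i$ with $f_i$ for $i\ne0$.

**Lemma 2.** *Let $x\in S$.*

1. *We have $\langle h_0,\operatorname{wt}x\rangle=-\tau$. The $J$-weight of $x$ determines $(u+v,c,d)$.*
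2. *We have $\varphi_1(x)=a+(z-v)_+$. If this is positive, then $f_1x\in S$ is obtained by $z\to u$ when $z>v$, and by $a\to v$ when $z\le v$.*
3. *The largest $\rho$ with $e_1^\rho x\in S$ is $\rho(x)=u+v-\min(z,v)$.*
4. *The involution $*$ maps the $J$-component of $x$ onto that of $\iota x$.*

**Proof.** (1) We have
$$\operatorname{wt}x=(a-b)\theta-u\alpha_1+v(\theta-\alpha_1)+c(\zeta-\alpha_1)+d\eta .$$
Its inner product with $\theta$ is $\tau$. Its restriction to $J$ is $(u+v)\omega_2+c(2\omega_2-\alpha_2)+d\eta$, where $\omega_2$ is the fundamental weight. These three $J$-weights are independent by (R1).

(2) Along the row, $\langle h_1,x(t)\rangle$ first falls. It then rises by $2r+g=z$, stays constant along $\zeta$, falls by $v$, and rises by $a$. This gives $\varphi_1$. If $z>v$, then $f_1$ turns $\alpha_1^{1/2}$ into $(-\alpha_1)^{1/2}$ or, when $r=0$, turns one $\eta+\alpha_1$ into $\eta$. Both changes are $z\to u$. If $z\le v$, it turns one $\theta$ into $\theta-\alpha_1$.

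(3) By (2), inside $S$ the operator $e_1$ acts by $v\to a$ while $v>z$, and then by $u\to z$ while $u>0$.

(4) The exponents of $\pm\theta$, the length, and $(\operatorname{wt},\theta)$ are constant on $J$-components. The involution $*$ exchanges the two exponents, keeps the length, and negates $(\operatorname{wt},\theta)$. It acts on the highest $J$-weight by the opposition involution of $J$, which fixes node $2$ and $\eta$. So it keeps $u+v,c,d$. These data determine all the coordinates. ∎

## 4. Proof of Theorem A

Recovering $0$-arrows from regularity is an idea used in [KMOY, JS]. Here we use local relations in the spirit of [St].

Define $\hat fx=M_{j(x)}x$ when $\Phi(x)>0$. We call $x\to\hat fx$ a *model arrow of type $j(x)$*.

**Lemma 3.** *The model arrows make $S$ a disjoint union of $\mathfrak{sl}_2$-strings, with $\varphi=\Phi$ and weight $-\tau$. The type of an arrow is the smallest index maximizing $L_j$ at its target. The involution $\iota$ reverses model arrows and sends type $j$ to type $6-j$.*

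**Proof.** Write $L=(L_1,\dots,L_5)$. The identities
$$L_1-L_2=L_4-L_5=b-a,\qquad L_2-L_3=z-v,\qquad L_3-L_4=u-z$$
give the middle column of the following table.

| type | inequalities at the source | change in $L$ |
|---|---|---|
| 1 | $b>a,\ \ L_1\ge L_5+2$ | $(-1,0,0,0,1)$ |
| 2 | $z>v$ | $(-2,-1,0,-1,0)$ |
| 3 | $u>z,\ \ v\ge z$ | $(-2,-2,-1,0,0)$ |
| 4 | $b>a,\ \ L_2<L_4$ | $(-2,-1,-2,-1,0)$ |
| 5 | $w>0$ | $(-3,-2,-2,-2,-1)$ |

In each case $\hat fx\in S$, the maximum drops by exactly one, and $j(x)$ is the smallest maximizing index at $\hat fx$. Moreover $L_j\circ\iota=L_{6-j}+\tau$ and $\iota M_j\iota=M_{6-j}^{-1}$. Hence $\iota\hat f\iota$ is the partial inverse of $\hat f$, and it can be applied exactly $\Phi\circ\iota=\Phi+\tau$ times. ∎

Now take any regular affine extension of $B_\ell$, and call its $0$-arrows *true arrows*. They preserve $S$ and, by Lemma 2(1), also $u+v,c,d$. We write $\Delta$ for the change along an arrow. Call $y$ *flat* if $f_0y\ne0$ and $\varphi_1(f_0y)=\varphi_1(y)$.

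**Lemma 4.** *Let $x\in S$.*

1. *If $f_0x\ne0$, then $(\Delta\varphi_1,\Delta\min(z,v))\in\{(0,0),(0,1),(1,0)\}$.*
2. *If $y=f_1x\ne0$, then $\varphi_0(y)-\varphi_0(x)$ is $1$ when $y$ is flat, and $0$ otherwise.*
3. *If $y=f_1x$ and $f_0y$ are both flat, then $f_1f_0x=f_0y$.*

**Proof.** The nodes $0,1,2$ form a diagram of type $A_3$. So we may view $x$ as a semistandard tableau on $\{1,2,3,4\}$, with $f_i$ changing an entry $i+1$ to $i+2$. Let $T_{ij}$ be the number of entries $j$ in tableau row $i$, and put $\sigma=T_{12}-T_{23}$. The usual bracketing rule gives
$$\varphi_0=T_{11}-T_{22},\qquad \varphi_1=T_{22}-T_{33}+\sigma_+ .$$
Semistandardness gives $\varphi_0\ge-\sigma$. The operator $f_0$ lowers $T_{11}$ and raises $T_{12}$. Thus an element is flat exactly when $\sigma<0$.

The operator $f_1$ acts in the first tableau row if $\sigma>0$, and in the second otherwise. In both cases it lowers $\sigma$ by one, and it raises $\varphi_0$ only in the second case. This proves (2).

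In (3) we have $\sigma(y)\le-2$, so $\sigma(x)\le-1$. Hence $f_0x\ne0$, and $f_1$ acts in the second tableau row on both $x$ and $f_0x$. This proves (3).

For (1), the condition $\varepsilon_2=0$ reads
$$T_{14}=0,\qquad T_{24}\le T_{13},\qquad T_{24}+T_{34}\le T_{13}+T_{23}.$$
Successive applications of $e_1$ act $(-\sigma)_+$ times in the second tableau row and then in the first. They preserve $K$-highest elements. Therefore
$$\rho=\min\{\,T_{13}+T_{23}-T_{24}-T_{34},\ \ (-\sigma)_++T_{13}-T_{24}\,\}.$$
If $\sigma\ge0$, then $\Delta\varphi_1=1$ and $\Delta\rho=0$. If $\sigma<0$, then $\Delta\varphi_1=0$ and $\Delta\rho\in\{0,-1\}$. Now apply Lemma 2(3). ∎

**Duality.** The operator $*e_0*$ is the $f_0$ of another regular extension. By Lemma 2(4), its arrows on $S$ are $\iota x'\to\iota x$, where $x\to x'$ runs over the true arrows. So every statement proved for all regular extensions has a dual. Put
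$$\psi=\varphi_1\circ\iota=b+(z-u)_+ .$$
The dual of Lemma 4(1) says that along a true arrow
$$(\Delta\psi,\Delta\min(z,u))\in\{(0,0),(0,-1),(-1,0)\}.$$

**Lemma 5.** *Let $x\to x'$ be a true arrow in $S$ with $\psi(x)=0$. Then one of the following holds: $x'=M_2x$ and $z>v$; or $x'=M_3x$ and $z<u$; or $x'=M_5x$. The inequalities refer to $x$.*

**Proof.** We have $\psi(x')=0$, so $b=0$ and $z\le u$ at both ends. It follows that $\Delta z\in\{0,-1\}$. From $\Delta\tau=2$ we get $\Delta a+\Delta v=1$. Since $a+z=\varphi_1+\min(z,v)$, Lemma 4(1) gives $\Delta a+\Delta z\in\{0,1\}$.

If $\Delta z=0$, the move is $M_3$ or $M_5$. In the first case, $z\le u$ at $x'$ forces $z<u$ at $x$.

If $\Delta z=-1$, then $\Delta v\in\{0,-1\}$. The inequality $\Delta\min(z,v)\ge0$ forces $\Delta v=0$ and $z>v$, so the move is $M_2$. ∎

**Proof of Theorem A.** Let $S_n=\{x\in S:u+v=n\}$. We show by descending induction on $n$, for all regular extensions at once, that true and model arrows agree on $S_n$. The set $S_n$ is empty for $n>\ell$.

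Assume the claim for $S_{n+1}$, and note that $f_1$ maps $S_n$ to $S_{n+1}\cup\{0\}$. By the formula for $\varphi_1$ and the table in Lemma 3, an element $y\in S_{n+1}$ is flat exactly when
$$j(y)\le3,\qquad\text{or}\qquad j(y)=4\ \text{ and }\ z<v. \tag{2}$$
The operator $f_1$ changes $L$ by

* $(1,1,2,0,0)$ in **case A**, where $z>v$ at its source;
* $(1,0,1,1,0)$ in **case B**, where $z\le v$ at its source.

Put $Z=\{x\in S_n:\varphi_1(x)=\psi(x)=0\}$.

*Step 1: $\varphi_0=\Phi$ on $S_n\setminus Z$.*

By duality we may assume $y=f_1x\ne0$. In case A we have $z\ge v$ at $y$, so $L_2(y)\ge L_3(y)$. Hence $\Phi(y)-\Phi(x)$ is $1$ if $j(y)\le3$, and $0$ otherwise. In case B we have $z<v$ at $y$, so $L_2(y)<L_3(y)$. Hence the difference is $1$ if $j(y)\le4$, and $0$ otherwise. By (2), in both cases
$$\Phi(f_1x)-\Phi(x)=\begin{cases}1&\text{if $f_1x$ is flat,}\\0&\text{otherwise.}\end{cases} \tag{3}$$
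Comparing with Lemma 4(2) proves Step 1.

*Step 2: a model arrow $x\to\hat fx$ of type at most $3$ with $\varphi_1(x)>0$ is true.*

Put $y=f_1x$. In case A the type is $1$ or $2$, and in case B it is $1$ or $3$. In all four cases $\Phi(y)=\Phi(x)+1$.

We check that $\hat fy=f_1\hat fx$. Except when $j(x)=2$ and $z=v+1$, we have $j(y)=j(x)$, and $x$ and $\hat fx$ fall under the same case for $f_1$. So the two moves commute. In the exceptional case $j(y)=3$ and $\hat fx$ falls under case B. Both composites are then $z\to v$.

It follows that $\Phi(f_1\hat fx)=\Phi(\hat fx)+1$. By (3), both $y$ and $f_0y=\hat fy$ are flat. Lemma 4(3) gives $f_1f_0x=f_1\hat fx$, so $f_0x=\hat fx$.

Arrows of type at most $3$ preserve $\varphi_1$. Dually, arrows of type at least $3$ preserve $\psi$, and they are true whenever $\psi>0$.

*Step 3: a model arrow of type at least $2$ with source $x\notin Z$ is true.*

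Type $2$ implies $\varphi_1(x)>0$, and type $4$ implies $\psi(x)>0$. So Step 2 and its dual leave only type $5$ with $\psi(x)=0<\varphi_1(x)$.

In that case Step 1 gives $\varphi_0(x)=w(x)>0$. By Lemma 4(1), the element $x'=f_0x$ also has $\varphi_1>0$. Therefore
$$w(x')\le\Phi(x')=\varphi_0(x')=w(x)-1.$$
Lemma 5 now forces $x'=M_5x$.

Dually, a model arrow of type at most $4$ with target outside $Z$ is true.

*Step 4: a true arrow $x\to x'$ with $x\in Z$ is a model arrow.*

Here $a=b=0$ and $z\le\min(u,v)$. So $j(x)=3$ if $z<u$, and $j(x)=5$ if $z=u$. By Lemma 5, we need only exclude $x'=M_5x$ with $z<u$.

Such an $x'$ lies outside $Z$. It satisfies $\Phi(\iota x')\ge L_4(\iota x')>0$ and $L_3(x')\ge L_5(x')$. By Lemma 3, it is the target of a model arrow of type at most $4$. That arrow is true by Step 3, and its source is not $x$. This contradicts the injectivity of $f_0$.

Dually, a true arrow with target in $Z$ is a model arrow.

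*Step 5: conclusion.*

Let $x\to x'$ be true, with $x,x'\notin Z$. By Step 1, a model arrow leaves $x$ and a model arrow enters $x'$. If the first has type at least $2$, or the second has type at most $4$, then Step 3 shows that $x\to x'$ is a model arrow. Otherwise the types are $1$ and $5$. Then $\tau(x)=L_5(x)-L_1(x)\le-2$ and, dually, $\tau(x')\ge2$. This contradicts $\Delta\tau=2$.

Thus every true arrow in $S_n$ is a model arrow. The two structures have the same number of strings, namely the number of elements with $\tau\in\{0,1\}$. So they have the same number of arrows, and they coincide. ∎

The five numbers $L_j+\tau-w$ are $0,\ a-b,\ a-b+v-z,\ a-b+v-u,\ \tau$. The maximum of the middle three is $\kappa$. Hence
$$\varepsilon_0=w+\max(0,\kappa,\tau). \tag{4}$$
In particular,
$$\varepsilon_0(\theta^k)=\ell+k,\qquad\varphi_0(\theta^k)=\ell-k,\qquad f_0\theta^k=\theta^{k+1}\quad(k<\ell). \tag{5}$$

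## 5. Proof of Theorem B

The crystal $B_\ell$ comes from a module, and its top weight $\ell\theta$ has multiplicity one. By the definition of perfectness [KMN1, KMN2], it remains to prove that

* $B_\ell\otimes B_\ell$ is connected;
* every $\varepsilon(x)$ has level at least $\ell$;
* on the elements attaining level $\ell$, both $\varepsilon$ and $\varphi$ are bijections onto the dominant classical weights of level $\ell$.

We use the following results of [AK, K2]. A finite regular level-zero crystal is *simple* if the weights of its extremal elements form one Weyl orbit and have multiplicity one. Simple crystals are connected, and their tensor products are simple. For each $i\in I_0$, the irreducible fundamental module $W(\varpi_i)$ has a simple crystal $B^i$. Its weights lie below the fundamental weight $\varpi_i$ in the dominance order of $\mathfrak g_0$, and $\varpi_i$ occurs once.

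An extremal element of $B_\ell$ is conjugate to an extremal element of dominant weight, which must be some $\theta^k$. By (5), $\theta^k$ is at an end of its $0$-string only if $k=\ell$. So $B_\ell$ is simple, and $B_\ell\otimes B_\ell$ is connected.

We also have the combinatorial $R$-matrix
$$B_\ell\otimes B^i\cong B^i\otimes B_\ell. \tag{6}$$
We recall the standard argument (cf. [KMN1, §4.3]), which applies to pseudobases. Give $W^{1,\ell}$ a generic spectral parameter $\xi$. The normalized $R$-matrix identifies the two tensor products of modules and their top vectors. Each tensor product has a crystal lattice over $\mathbb Q(\xi)[q]_{(q)}$. By connectedness and Nakayama's lemma, this lattice is generated from the top vector by Kashiwara operators. The vertices of its crystal are the nonzero lines so obtained modulo $q$. Hence the $R$-matrix identifies the lattices and their crystals.

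**The level conditions.** Fix $0\le m\le\ell$. For a finite regular level-zero crystal $C$, define a matrix indexed by the dominant classical weights of level $m$:
$$N(C)_{\mu\nu}=\#\{x\in C:\ \varepsilon_i(x)\le\langle h_i,\mu\rangle\ \text{for all }i\in I,\ \ \mu+\operatorname{wt}x=\nu\}.$$
These are the adjacency matrices familiar from restricted solid-on-solid models. The tensor product rule gives $N(C\otimes C')=N(C)N(C')$. By (6), $N(B_\ell)$ commutes with every $N(B^i)$.

Let $\mathbf e_\mu$ be the standard row vectors, and put $\mathbf e=\mathbf e_{m\Lambda_0}$. For a dominant weight $\mu=\sum\mu_i\Lambda_i$ of level $m$, put $C_\mu=\bigotimes_{i\ne0}(B^i)^{\otimes\mu_i}$.

The top element of $C_\mu$ has weight $\mu-m\Lambda_0$. For weight reasons it is killed by $f_0$ and by all $e_i$ with $i\ne0$. So its $\varepsilon$ equals $(m-\mu_0)\Lambda_0$. Consequently
$$\mathbf e\,N(C_\mu)=\mathbf e_\mu+(\text{terms lower in the dominance order of }\mathfrak g_0).$$
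These vectors form a basis. Since $N(B_\ell)$ commutes with every $N(C_\mu)$, it is determined by the single vector $\mathbf e\,N(B_\ell)$.

By (5), the elements contributing to this vector are the $\theta^k$ with $\ell+k\le m$. The vector is therefore $0$ for $m<\ell$, and $\mathbf e$ for $m=\ell$. We conclude that
$$N(B_\ell)=0\quad(m<\ell),\qquad N(B_\ell)=\mathrm{Id}\quad(m=\ell).$$
The first equation says that no $\varepsilon(x)$ has level below $\ell$. The second then says that each dominant $\Lambda$ of level $\ell$ equals $\varepsilon(x)$ for exactly one $x$. It also says that this $x$ has weight zero, so $\varphi(x)=\Lambda$. This proves perfectness.

**The ground state.** We fold a line into the dominant chamber, as in Littelmann's proof of the PRV conjecture [Li]. Put $k=(\lambda,\theta)=\ell-\langle h_0,\Lambda\rangle$. The directions of $x_\Lambda$ lie in $R$. The path ends at $0$, because $\lambda-k\theta=s_\theta\lambda$.

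Consider a corner at time $t$, and put $\mu=\operatorname{dom}(\lambda-t\theta)$. The outgoing direction is the dominant conjugate of the incoming one under the stabilizer of $\mu$. It is therefore reached by a chain of covers $\gamma\prec s_i\gamma$ with $\langle h_i,\mu\rangle=0$. Every $\gamma$ in this chain satisfies $\mu-t\gamma\in W_0\lambda$, so $t\langle h_i,\gamma\rangle\in\mathbb Z$. Thus $x_\Lambda$ is a row of length $k$. Since $\lambda+x_\Lambda(t)$ is always dominant, this row satisfies
$$\operatorname{wt}x=0,\qquad\varepsilon_i(x)\le\langle h_i,\lambda\rangle\quad(i\ne0). \tag{7}$$

The element with $\varepsilon=\Lambda$ also satisfies (7). Its length $k'$ is at least $k$, because $\varepsilon_0\ge\ell-k'$ by (4).

The number of rows of length $k'$ satisfying (7) is the multiplicity of $V(\lambda)$ in $V(\lambda)\otimes V(k'\theta)$. This equals the multiplicity of $V(k'\theta)$ in $V(\lambda)^*\otimes V(\lambda)$. Grade the last two factors by $(\,\cdot\,,\theta)$. Each has top degree $k$, and each top piece is an irreducible $\mathfrak g_J$-module. A highest weight vector of weight $k'\theta$ has degree $2k'$ and is $\mathfrak g_J$-invariant. So the multiplicity is zero for $k'>k$, and at most one for $k'=k$ by Schur's lemma. The two rows therefore coincide. ∎

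## 6. Proof of Theorem C

By (5), $f_0^k(\emptyset\otimes\emptyset)=\emptyset\otimes\theta^k$. Hence $H(\emptyset\otimes x)=k$ for every row $x$ of length $k$.

Fix $p$. For $x\in S$ put
$$E=\varepsilon_0(x)-w=\max(0,\kappa,\tau),\qquad t=\varepsilon_0(x)-\varphi_0(\theta^p)=p-k+E .$$
The claimed value of the energy is $G=\max(E-t,\kappa,t)$.

If $t\le0$, then $f_0^p(\emptyset\otimes x)=\theta^p\otimes x$. So $H(\theta^p\otimes x)=k-p=E-t=G$.

If $t>0$, write $x=f_0y$. Then $t(y)=t-1\ge0$, so $f_0$ acts on the right factor of $\theta^p\otimes y$ and increases $H$ by one. By induction on $t$, it suffices to show that $G$ also increases by one. By Lemma 3, the type of $y\to x$ is a maximizing index at both ends.

* For type $1$, we have $E=0$ and $G=t$ at both ends.
* For types $2,3,4$, we have $E=\kappa$ and $G=\max(E,t)$ at both ends. Since $w$ is unchanged, both $E$ and $t$ increase by one.
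* For type $5$, each of $k-p$, $\kappa$ and $t$ increases by one.

This proves the formula. It gives $H\ge|k-p|\ge0$. ∎

## 7. Proof of the Main Theorem

By Theorem B, the path theorem of [KMN1] applies. It says that the sequences $(\dots,x_1,x_0)$ in $B_\ell$ that are eventually equal to $x_\Lambda$, with the signature rule of §2, form a crystal graph isomorphic to $B(\Lambda)$. The constant sequence is its highest element.

For a wall, put
$$\nu_s=m_s-m_{s+1}-H(x_{s+1}\otimes x_s).$$
Suppose $f_i$ acts on column $s$. The signature rule gives $\varphi_i(x_{s+1})\le\varepsilon_i(x_s)$ and, if $s>0$, also $\varphi_i(x_s)>\varepsilon_i(x_{s-1})$. Thus $m_s$ and $H(x_{s+1}\otimes x_s)$ increase by $\delta_{i0}$, while $H(x_s\otimes x_{s-1})$ decreases by $\delta_{i0}$. So the Kashiwara operators preserve every $\nu_s$.

We next show that $H_\Lambda:=H(x_\Lambda\otimes x_\Lambda)$ is zero. Each path has a unique lift to a wall with all $\nu_s=-H_\Lambda$. By the path theorem, this wall is obtained from the ground wall by operators $f_i$, so it has $m_0\ge0$.

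Take $x_0=\dots=x_N=\emptyset$, and $x_s=x_\Lambda$ for $s>N$. Then $m_0=m_N-NH_\Lambda$, where $m_N$ does not depend on $N$. Letting $N$ grow gives $H_\Lambda\le0$. Theorem C then gives $H_\Lambda=0$.

Consequently, a proper wall is the same as a path together with a finitely supported sequence $(\nu_s)$ of nonnegative integers. Lowering $m_s$ by one lowers $\nu_s$ and, if $s>0$, raises $\nu_{s-1}$. So a proper wall is reduced exactly when all $\nu_s$ vanish.

Forgetting heights therefore identifies the reduced proper walls with the paths, compatibly with all Kashiwara operators. The ground wall has weight $\Lambda$, and each $f_i$ adds one $i$-block. Hence the affine weights agree as well. This proves part (1), and part (3) for reduced walls.

For a fixed sequence $(\nu_s)$, the corresponding walls arise from the reduced ones by adding $\sum_{r\ge s}\nu_r$ copies of $\delta$ to column $s$. They form a copy of $B(\Lambda-\sum_s(s+1)\nu_s\,\delta)$. Reading $\nu_s$ as the number of parts of size $s+1$ in a partition proves (2) and completes (3). ∎

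**Remark.** This section uses only a perfect crystal whose minimal elements have weight zero, together with $H\ge0$ and $H(\emptyset\otimes\emptyset)=0$. These properties hold for the adjoint crystals of $G_2^{(1)}$ and $D_4^{(3)}$ by [Ya, KMOY, MMO, Ha]. With those crystals as the sets of profiles, the Main Theorem holds in these two types as well.
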